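\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bfi{\mathbf{i}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\e{\varepsilon}

\begin{document}
\title{A greedy proof of the Keevash--Mycroft theorem on perfect matchings in $k$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keevash and Mycroft showed that a dense $k$-complex has a perfect matching unless it is close to a space barrier or to a divisibility barrier. They used hypergraph regularity and the hypergraph blow-up lemma. A later proof of Han uses linear programming duality, the R\"odl nibble and lattice-based absorption. We give a short, elementary and self-contained proof of the general form of the theorem. A greedy procedure, steered by a potential function, covers all but polylogarithmically many vertices. These are so few that every small set that might be left over can be given an absorber of its own.
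\end{abstract}
\maketitle

\section{Introduction}

A \emph{matching} in a hypergraph is a family of disjoint edges, and it is \emph{perfect} if its union is the whole vertex set. For graphs, perfect matchings have a good characterization. For \emph{$k$-graphs} (hypergraphs with all edges of size $k$) with $k\ge3$, deciding their existence is NP-complete, so one looks for sufficient conditions instead. A model result is the exact codegree threshold of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS09}.

Keevash and Mycroft~\cite{KM} studied the problem for \emph{$k$-complexes}, that is, nonempty families of sets of size at most $k$ that are closed under taking subsets. They proved that, under a natural degree condition, there are only two obstructions to a perfect matching of $k$-sets: lack of space and failure of divisibility. This led to the codegree threshold for tiling with tetrahedra~\cite{KM}, to a multipartite Hajnal--Szemer\'edi theorem~\cite{KM2}, and to polynomial-time algorithms for matchings in dense hypergraphs~\cite{KKM}.

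The original proof rests on hypergraph regularity and the hypergraph blow-up lemma. Han~\cite{Han} removed both. He starts from a six-page lemma of~\cite{KM} that produces a perfect fractional matching through Farkas' Lemma. Following~\cite{HKP}, he applies it repeatedly, samples a nearly regular hypergraph, and invokes the nibble theorem of Frankl and R\"odl~\cite{FR} to cover all but $o(n)$ vertices. The rest are absorbed with the help of a partition lemma and a probabilistic absorbing lemma from~\cite{HT,Han17}. More recently, Lang~\cite{Lang} gave a short proof of a general tiling theorem. Its hypothesis is that typical induced subgraphs of constant order have fractional and integral perfect matchings, which in our setting would still have to be established.

Here we prove the main technical theorem of~\cite{KM,Han} (Theorem~\ref{thm:tech} below) from scratch. We use no fractional matchings, no nibble and no probability, and the only result we quote is Dickson's Lemma. The proof has two parts.
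\begin{enumerate}
\item We delete edges greedily, in such a way that the set of uncovered vertices keeps the hypotheses of the theorem. This only requires it to meet polynomially many test sets in about the right proportion. An exponential potential function reduces each step to finding a few edges of roughly at most average weight, for a given weighting of the vertices. The procedure runs until $O(\log^2n)$ vertices remain.
\item We move these vertices into a reservoir of polylogarithmic size, and reserve one absorber for each relevant small subset of the reservoir. Hence we never have to count absorbers. It is enough to find one that avoids a given small set.
\end{enumerate}

Several ingredients are borrowed. Building an edge from the lightest available vertices goes back to~\cite{RRS06} and~\cite{KM}, and Lemma~\ref{lem:light} is a counterpart of the dual form of~\cite[Lemma 7.2]{KM}. The potential function is the standard one from balancing games and derandomized rounding~\cite{Spencer,Raghavan,Young}. Describing a nearly independent set by a few of its vertices is the idea behind containers~\cite{KW}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSabs}. Our absorbers are those of Han~\cite{Han17}, built from the reachability relation of Lo and Markstr\"om~\cite{LM}, and we split a dense graph into highly connected pieces in the spirit of~\cite{BFKM}. A tiny reservoir with private absorbers is familiar from iterative absorption~\cite{BKLO}. Our contribution is the procedure in (1), together with the observation that it makes the rest of the machinery unnecessary.

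\section{The characterization theorems}

We identify a hypergraph with its set of edges. For a $k$-complex $J$ on a set $V$, we write $J_j$ for its set of \emph{$j$-edges} (edges of size $j$). Let $\delta_j(J)$ be the least number of $(j+1)$-edges containing a $j$-edge, and let $\delta(J)=(\delta_0(J),\dots,\delta_{k-1}(J))$. All our degree conditions are coordinatewise comparisons with the sequence
\[
\mathbf d(n,\gamma):=\Bigl(n,\ \bigl(\tfrac{k-1}k-\gamma\bigr)n,\ \bigl(\tfrac{k-2}k-\gamma\bigr)n,\ \dots,\ \bigl(\tfrac1k-\gamma\bigr)n\Bigr).
\]
Throughout, $k\ge2$, logarithms are natural, and $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$.

\subsection{The two barriers}
If a set $S$ contains more than a $p/k$ proportion of the vertices but no $(p+1)$-edge, then $J_k$ has no perfect matching. This is a \emph{space barrier}.

Given a partition $\cQ$ of $V$, the \emph{index vector} of $S\subseteq V$ is $\bfi_\cQ(S)=(|S\cap Q|)_{Q\in\cQ}$. If $\bfi_\cQ(V)$ is not in the lattice generated by the index vectors of the $k$-edges, then again there is no perfect matching. This is a \emph{divisibility barrier}.

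A \emph{$k$-vector} is a nonnegative integer vector with coordinate sum $k$. It is \emph{$\mu$-robust} if it is the index vector of at least $\mu|V|^k$ edges of $J_k$. The $\mu$-robust vectors generate a lattice $L^\mu_\cQ(J_k)$. Suppose that $\cQ$ refines a partition $\cP$. A \emph{$\cP$-transferral} is a difference $\bfu_Q-\bfu_{Q'}$ of unit vectors, where $Q\ne Q'$ are parts of $\cQ$ inside the same part of $\cP$. A lattice is \emph{complete with respect to $\cP$} if it contains every $\cP$-transferral, and \emph{transferral-free with respect to $\cP$} if it contains none. We do not mention $\cP$ when $\cP=\{V\}$.

\subsection{The statements}

\begin{theorem}[{\cite[Theorem 2.9]{KM}}]\label{thm:one}
Let $1/n\ll\gamma\ll\mu,\beta\ll1/k$ with $k\mid n$, and let $J$ be a $k$-complex on $n$ vertices with $\delta(J)\ge\mathbf d(n,\gamma)$. Then one of the following holds.
\begin{enumerate}[label=$(\roman*)$]
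\item $J_k$ has a perfect matching.
\item $|J_{p+1}[S]|\le\beta n^{p+1}$ for some $p\in[k-1]$ and some set $S$ of $\lfloor pn/k\rfloor$ vertices.
\item $L^\mu_\cQ(J_k)$ is incomplete and transferral-free for some partition $\cQ$ into at most $k$ parts, each of size at least $\delta_{k-1}(J)-\mu n$.
\end{enumerate}
\end{theorem}

Now let $\cP=(V_1,\dots,V_r)$ be a partition of $V$. For $e\in J$ and $i\in[r]$ put
\[
N_i(e):=\{v\in V_i\setminus e:\ e\cup\{v\}\in J\}.
\]
We call $J$ \emph{$\cP$-partite} if no edge has two vertices in one part. In that case $\delta^*_j(J)$ is the minimum of $|N_i(e)|$ over all $e\in J_j$ and all $i$ with $e\cap V_i=\emptyset$. A matching is \emph{$\alpha$-balanced} if, for any two $k$-vectors $\bfi,\bfi'\in\{0,1\}^r$, it has at least $1-\alpha$ times as many edges of index $\bfi$ as of index $\bfi'$.

\begin{theorem}[{\cite[Theorem 2.10]{KM}}]\label{thm:two}
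Let $1/n\ll\gamma,\alpha\ll\mu,\beta\ll1/r\le1/k$ with $k\mid rn$. Let $\cP$ have $r$ parts of size $n$, and let $J$ be a $\cP$-partite $k$-complex with $\delta^*(J)\ge\mathbf d(n,\gamma)$. Then one of the following holds.
\begin{enumerate}[label=$(\roman*)$]
\item $J_k$ has an $\alpha$-balanced perfect matching.
\item $|J_{p+1}[S]|\le\beta n^{p+1}$ for some $p\in[k-1]$ and some set $S$ with $\lfloor pn/k\rfloor$ vertices in each part.
\item $L^\mu_\cQ(J_k)$ is incomplete and transferral-free with respect to $\cP$ for some refinement $\cQ$ of $\cP$ into at most $kr$ parts, each of size at least $\delta^*_{k-1}(J)-\mu n$.
\end{enumerate}
\end{theorem}

\section{The main technical result}

Both theorems follow from one statement about allocations, a notion from~\cite{KM}. For $f\colon[k]\to[r]$ let $\bfi(f)=(|f^{-1}(i)|)_{i\in[r]}$. Take a nonempty multiset $I$ of $k$-vectors in $\mathbb Z^r$. For each member of $I$, pick a function $f$ with that vector and list the $k!$ functions $f\circ\sigma$, where $\sigma$ permutes $[k]$. The resulting multiset $F$ is an \emph{allocation}. We write $I(F)=I$, and $L(F)$ for the lattice generated by $I$. The allocation is
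\begin{itemize}
\item \emph{$(k,r)$-uniform} if, for all $j\in[k]$ and $i\in[r]$, exactly $|F|/r$ of its members satisfy $f(j)=i$;
\item \emph{connected} if there is a connected graph $G_F$ on $[r]$ such that, for each edge $ii'$ of $G_F$ and all distinct $j,j'\in[k]$, some $f\in F$ has $f(j)=i$ and $f(j')=i'$.
\end{itemize}

Let $\cP=(V_1,\dots,V_r)$ partition $V$. A $j$-set \emph{follows $f$} if it can be written as $\{v_1,\dots,v_j\}$ with $v_l\in V_{f(l)}$ for all $l\le j$. We call $J$ \emph{$\cP F$-partite} if each of its edges follows some $f\in F$. Let $\delta^F_j(J)$ be the minimum of $|N_{f(j+1)}(e)|$ over all $f\in F$ and all $j$-edges $e$ that follow $f$, and let $\delta^F(J)=(\delta^F_0(J),\dots,\delta^F_{k-1}(J))$.

For a matching $M$ and $\bfi\in I(F)$, let $n_\bfi(M)$ be the number of edges of $M$ with index $\bfi$, divided by the multiplicity of $\bfi$ in $I(F)$. Then $M$ \emph{$\alpha$-represents $F$} if $n_{\bfi'}(M)\ge(1-\alpha)n_\bfi(M)$ for all $\bfi,\bfi'\in I(F)$.

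\begin{theorem}[{\cite[Theorem 7.11]{KM}, \cite[Theorem 3.1]{Han}}]\label{thm:tech}
Let $1/n\ll\gamma\ll\beta\ll1/D_F,1/r,1/k$ and $1/n\ll\alpha,\mu\ll1/D_F,1/r,1/k$. Let $F$ be a $(k,r)$-uniform connected allocation with $|F|\le D_F$, and let $\cP$ partition $V$ into parts $V_1,\dots,V_r$ of size $n$. Suppose that $J$ is a $\cP F$-partite $k$-complex on $V$ with $\delta^F(J)\ge\mathbf d(n,\gamma)$, and that
\begin{enumerate}[label=$(\roman*)$]
\item\label{h:space} $|J_{p+1}[S]|>\beta n^{p+1}$ whenever $p\in[k-1]$ and $S$ has $\lfloor pn/k\rfloor$ vertices in each part;
\item\label{h:lat} $L^\mu_\cQ(J_k)$ is complete with respect to $\cP$ for every refinement $\cQ$ of $\cP$ whose parts have size at least $\delta^F_{k-1}(J)-\mu n$;
\item\label{h:div} $(n,\dots,n)\in L(F)$.
\end{enumerate}
Then $J_k$ has a perfect matching that $\alpha$-represents $F$.
\end{theorem}

\begin{remark}
Condition~\ref{h:div} is necessary for a perfect matching, and our formulation contains that of~\cite{Han}. There one assumes $k\mid rn$ in place of~\ref{h:div}, and completeness is used in the form that the lattice contains all $k$-vectors. This gives~\ref{h:lat}, and taking $\cQ=\cP$ gives~\ref{h:div}.

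The definition printed in~\cite{Han} asks only for the $k$-vectors with entries in $\{0,1\}$. For $r\ge k$ this also gives~\ref{h:lat} and~\ref{h:div}, since a lattice in dimension greater than $k$ that contains these vectors contains all $k$-vectors. For $r<k$ it can be vacuous, and then $k\mid rn$ is not enough. Indeed, let $k=4$, $r=2$, $I(F)=\{(3,1),(1,3)\}$ and $n\equiv2\pmod4$, and let $J$ consist of all sets that follow a member of $F$. All hypotheses other than~\ref{h:div} hold. But a perfect matching would have an odd number of edges, each meeting $V_1$ in an odd number of vertices, while $|V_1|$ is even.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
For Theorem~\ref{thm:one} take $r=1$ and $I(F)=\{(k)\}$. For Theorem~\ref{thm:two} let $F$ be the set of injections $[k]\to[r]$. In both cases $F$ is uniform and connected, $\delta^F$ is the given degree sequence, and $k\mid rn$ implies~\ref{h:div}. Suppose that the first two alternatives fail. By Theorem~\ref{thm:tech} with $\mu_0=\mu/(kr)^k$ in place of $\mu$, some lattice $L=L^{\mu_0}_\cQ(J_k)$ violates~\ref{h:lat}. The parts of $\cQ$ are larger than $n/(k+1)$, so there are at most $kr$ of them.

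Merge parts $Q$ and $Q'$ whenever $\bfu_Q-\bfu_{Q'}$ is a $\cP$-transferral in $L$. This gives a proper refinement $\cQ'$ of $\cP$, and the kernel of the natural projection $\pi\colon\mathbb Z^{\cQ}\to\mathbb Z^{\cQ'}$ lies in $L$. A $\cP$-transferral in $\pi(L)$ would therefore lift to one in $L$ between two parts that were not merged, so there is none. By the pigeonhole principle, $L^\mu_{\cQ'}(J_k)\subseteq\pi(L)$. Thus $\cQ'$ satisfies the third alternative.
\end{proof}

From now on we fix the setting of Theorem~\ref{thm:tech}. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed. By the degree condition, an edge that follows $f\in F$ can be extended vertex by vertex to a $k$-edge that follows $f$, with at least $n/(2k)$ choices at each step. In particular, the new vertices can avoid any $o(n)$ given vertices. This applies to $\emptyset$ with any $f$, and to each single vertex with a suitable $f$.

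A \emph{bundle} is a matching $(e_f)_{f\in F}$ in $J_k$ in which $e_f$ follows $f$. It has $K:=k|F|$ vertices, and by uniformity $b:=K/r$ of them lie in each part. A set has \emph{width $m$} if it has exactly $m$ vertices in each part. A set $X$ is \emph{divisible} if $\bfi_\cP(X)\in L(F)$, and \emph{matchable} if $J_k[X]$ has a perfect matching.

\begin{lemma}[Greedy Lemma]\label{lem:greedy}
Let $U_0\subseteq V$ have width at least $n-\sqrt n$, and let $\log^2n\le m_*\le n/2$. One can delete disjoint bundles from $U_0$ so that the remaining set $U$ has width $m\in[m_*,m_*+b)$, and $|N_{f(j+1)}(e)\cap U|\ge m/(2k)$ for all $f\in F$, all $j<k$ and all $e\in J_j$ that follow $f$.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For every fixed $t$ there are a constant $C=C(t,k,r)$ and a set $W$ of at most $\sqrt n$ vertices with the following property. If $X\subseteq V\setminus W$ is divisible with $|X|\le t$, and $Z\subseteq V$ has $|Z|\le n^{1/4}$, then there is a set $A\subseteq V\setminus(X\cup Z)$ with $|A|\le C$ such that $A$ and $A\cup X$ are both matchable.
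\end{lemma}

We call such a set $A$ an \emph{absorber} for $X$.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Dickson's Lemma~\cite{Dickson} states that every subset of $\mathbb Z_{\ge0}^r$ has finitely many minimal elements in the coordinatewise order. Let $t$ be the largest coordinate sum of a minimal nonzero element of $L(F)\cap\mathbb Z^r_{\ge0}$. It is bounded in terms of $k$ and $r$, as there are finitely many possibilities for $L(F)$. Removing minimal pieces one at a time, we can split any divisible set into divisible sets of size at most $t$. Take $W$ from Lemma~\ref{lem:abs}.

Apply Lemma~\ref{lem:greedy} with $m_*=\log^3n$ to a subset of $V\setminus W$ of width at least $n-\sqrt n$. Forget the bundles and call the remaining set $Y$; this is our reservoir. It has $\log^{O(1)}n$ subsets of size at most $t$. So Lemma~\ref{lem:abs} lets us choose pairwise disjoint absorbers $A_X\subseteq V\setminus Y$, one for each nonempty divisible $X\subseteq Y$ with $|X|\le t$. Fix a perfect matching of each $A_X$, and greedily complete each of its edges to a bundle, keeping all bundles disjoint from each other and from $Y$. Let $M_0$ be the union of these bundles, so $|M_0|=\log^{O(1)}n$.

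Now apply Lemma~\ref{lem:greedy} to $V\setminus(Y\cup V(M_0))$ with $m_*=\log^2n$. We obtain a union $M_1$ of bundles and a leftover set $U$ of size $O(\log^2n)$. Extend the vertices of $U$, one after another, to disjoint $k$-edges whose other vertices lie in $Y$. This is possible because each step has at least $(\log^3n)/(2k)$ candidates in $Y$, of which only $O(\log^2n)$ have been used. Call this matching $M_2$.

The set of vertices not covered by $M_0\cup M_1\cup M_2$ lies in $Y$. It is divisible, because $V$ is divisible by~\ref{h:div} and so is every $k$-edge. Split it into divisible sets $X$ of size at most $t$, and for each of them replace the matching on $A_X$ by a perfect matching of $A_X\cup X$. The result is a perfect matching $M$ of $J_k$.

Finally, $M$ consists of the $q=(1-o(1))n/b$ bundles of $M_1$ and $\log^{O(1)}n$ further edges. Hence $n_\bfi(M)=k!\,q+o(n)$ for every $\bfi\in I(F)$, and $M$ $\alpha$-represents $F$.
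\end{proof}

\section{Proof of the Absorbing Lemma}

Write $\delta=\delta^F_{k-1}(J)$. A \emph{connector} for vertices $x$ and $y$ is a set $P\subseteq V\setminus\{x,y\}$ such that $P\cup\{x\}$ and $P\cup\{y\}$ are both matchable.

\begin{lemma}\label{lem:conn}
There are a set $W$ with $|W|\le\sqrt n$ and a partition of $V\setminus W$ into classes such that the following hold. Each class lies in a part of $\cP$ and has size at least $\delta-o(n)$. Any two vertices of the same class have a connector of size at most $6k^2$ that avoids any given set $Z$ with $|Z|\le n^{1/3}/2$.
\end{lemma}

\begin{proof}
Let $s=\lceil n^{1/3}\rceil$ and $q=\lceil n^{1/2}\rceil$. Define a graph $G$ on $V$ by joining two vertices $u,v$ of the same part if there are $s$ disjoint $(k-1)$-sets $T$ with $T\cup\{u\},T\cup\{v\}\in J_k$.

For $u\in V_i$, greedily choose disjoint $(k-1)$-sets $T_1,\dots,T_q$ that form $k$-edges with $u$. Each $T_l$ is an edge of $J$, and it follows some $f\in F$ with $f(k)=i$, since $F$ is closed under permutations. So $|N_i(T_l)|\ge\delta$. A vertex other than $u$ and its neighbours lies in fewer than $s$ of the sets $N_i(T_l)$, whence $q\delta\le q(\deg_G(u)+1)+sn$. Thus $G$ has minimum degree at least $\delta-o(n)>n/(2k)$, and this remains true if $o(n)$ vertices are deleted. After any such deletion there are at most $2kr$ components. Each has diameter less than $6k$, because every third vertex of a shortest path gives a family of disjoint neighbourhoods inside one part.

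Start with $W=\emptyset$. As long as deleting some set of at most $s$ vertices increases the number of components of $G-W$, add such a set to $W$. This happens at most $2kr$ times, so in the end $|W|\le2krs\le\sqrt n$. The classes are the components of $G-W$.

Let $x\ne y$ lie in one class. Deleting $Z\setminus\{x,y\}$ from $G-W$ is too small a change to remove a whole component, so by the choice of $W$ it splits none. Hence $G$ has a path $x=v_0,v_1,\dots,v_\ell=y$ with $\ell<6k$ whose interior avoids $Z$. Greedily choose disjoint $(k-1)$-sets $T_1,\dots,T_\ell$, avoiding $Z$ and the path, with $T_l\cup\{v_{l-1}\},T_l\cup\{v_l\}\in J_k$. Then $\{v_1,\dots,v_{\ell-1}\}\cup T_1\cup\dots\cup T_\ell$ is the required connector.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Take $W$ and the classes from Lemma~\ref{lem:conn}, and add each vertex of $W$ to some class in its own part. This gives a refinement $\cQ$ of $\cP$, with at most $2kr$ parts, to which~\ref{h:lat} applies. So $L:=L^\mu_\cQ(J_k)$ contains the kernel of the projection $\mathbb Z^\cQ\to\mathbb Z^\cP$. For each $f\in F$, at least $(n/2k)^k/k!$ edges of $J_k$ follow $f$, and they have at most $(2kr)^k$ index vectors with respect to $\cQ$. One of these vectors is $\mu$-robust, and it projects to $\bfi(f)$. It follows that $L$ contains every vector that projects into $L(F)$. In particular $\bfi_\cQ(X)\in L$, so
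\[
\bfi_\cQ(X)+\sum_{\bfv\in I^-}\bfv=\sum_{\bfv\in I^+}\bfv
\]
for some multisets $I^-,I^+$ of $\mu$-robust vectors. We may take their sizes to be bounded in terms of $t,k,r$, because there are only boundedly many possibilities for $\bfi_\cQ(X)$ and for the set of robust vectors.

Only $o(n^k)$ edges meet a given set of $o(n)$ vertices. So we can choose vertex-disjoint matchings $M^-$ and $M^+$, avoiding $W\cup X\cup Z$, whose edges have the index vectors listed in $I^-$ and $I^+$. There is then a bijection $\phi\colon X\cup V(M^-)\to V(M^+)$ that maps each vertex into its own class. By Lemma~\ref{lem:conn}, choose pairwise disjoint connectors $P_x$ for the pairs $x,\phi(x)$, all avoiding $X\cup Z\cup V(M^-)\cup V(M^+)$. Put
\[
A=V(M^-)\cup V(M^+)\cup\bigcup_xP_x .
\]
The size of $A$ is bounded in terms of $t,k,r$. The edges of $M^-$ and the matchable sets $P_x\cup\{\phi(x)\}$ partition $A$. The edges of $M^+$ and the matchable sets $P_x\cup\{x\}$ partition $A\cup X$.
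\end{proof}

\section{Proof of the Greedy Lemma}\label{sec:greedy}

Set $\e=\beta/(4r^k)$, so that $\gamma\ll\e\ll1/k$. For $X\subseteq V_i$ and a set $U$ of width $m$, write $\rho_U(X)=|X\cap U|/m$.

\subsection{Typical sets}
Condition~\ref{h:space} concerns exponentially many sets. We first show that polynomially many tests suffice to pass it on to a subset.

Let $p\in[k-1]$, let $T_1,\dots,T_r$ be $p$-edges, and put $Z=\bigcup_i(V_i\setminus N_i(T_i))$. Start with the $(p+1)$-graph $H=J_{p+1}[Z]$. Whenever a $p$-set $T$ and an index $i$ are such that
\begin{equation}\label{eq:link}
\{v\in V_i:\ T\cup\{v\}\in H\}
\end{equation}
is nonempty but has at most $2\e n$ elements, delete the corresponding edges from $H$. Each pair $(T,i)$ is used at most once, so at most $2\e(rn)^{p+1}$ edges are deleted. Call the final $H$ the \emph{core} of $(T_1,\dots,T_r)$.

The \emph{test sets} are the sets $N_i(e)$ with $e\in J$, together with the sets~\eqref{eq:link} for all cores $H$. There are at most $n^{2kr}$ of them. A set $U$ of positive width is \emph{typical} if $\rho_U(X)\ge\rho_V(X)-\gamma$ for every test set $X$.

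\begin{lemma}\label{lem:typ}
Let $U$ be a typical set of width $m$.
\begin{enumerate}[label=$(\alph*)$]
\item\label{t:deg} If $j<k$ and $e\in J_j$ follows $f\in F$, then $N_{f(j+1)}(e)$ misses at most $(j/k+2\gamma)m$ vertices of $U\cap V_{f(j+1)}$, and none if $j=0$.
\item\label{t:space} If $p\in[k-1]$ and $S\subseteq U$ has at least $(p/k-\e)m$ vertices in each part, then $S$ contains a $(p+1)$-edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{t:deg} is immediate from the degree condition. Suppose that $S$ violates~\ref{t:space}. For each $i\in[r]$ take $f\in F$ with $f(p+1)=i$. Since $(p-1)/k+2\gamma<p/k-\e$, we can use~\ref{t:deg} to build a $p$-edge $T_i\subseteq S$ that follows $f$. The set $Z_i=V_i\setminus N_i(T_i)$ contains $S\cap V_i$. By~\ref{t:deg} and by the typicality of $U$, respectively,
\begin{equation}\label{eq:Z}
\rho_U(Z_i\setminus S)\le\e+2\gamma
\qquad\text{and}\qquad
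\rho_V(Z_i)\ge\rho_U(Z_i)-\gamma\ge p/k-2\e .
\end{equation}
So some set as in~\ref{h:space} has at most $2\e rn$ vertices outside $Z=\bigcup_iZ_i$. Therefore
\[
|J_{p+1}[Z]|>\beta n^{p+1}-2\e(rn)^{p+1}\ge2\e(rn)^{p+1},
\]
and the core $H$ of $(T_1,\dots,T_r)$ is nonempty.

Choose $e\in H$ with as many vertices in $S$ as possible. By assumption $e$ has a vertex $v\notin S$, say $v\in V_i$. Let $X\subseteq Z_i$ be the test set~\eqref{eq:link} for $T=e\setminus\{v\}$. It contains $v$, so it has more than $2\e n$ elements, and $\rho_U(X)>2\e-\gamma>\e+2\gamma$. By~\eqref{eq:Z}, $X$ meets $S$. Replacing $v$ by a vertex of $X\cap S$ contradicts the choice of $e$.
\end{proof}

\subsection{Light bundles}
The weight $w(S)$ of a set or a bundle is the sum of the weights of its vertices.

\begin{lemma}\label{lem:light}
Let $U$ be a typical set of width $m\ge K/\gamma$, and let $w\colon U\to[0,1]$. Then $U$ contains a bundle of weight at most $\tau:=\frac bm\,w(U)+\frac{K^2}m$.
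\end{lemma}

\begin{proof}
Order each $U\cap V_i$ by nondecreasing weight, and for $x\in(0,1]$ let $w_i(x)$ be the weight of its $\lceil xm\rceil$-th vertex. Put $x_1=K/m$, $x_j=(j-1)/k+3\gamma$ for $2\le j\le k$, and $x_{k+1}=1$. For $j\in[k]$ and $p\in[k-1]$ define
\[
h_{i,j}=w_i(x_j),\qquad h'_{i,p}=w_i(p/k-\e),\qquad h(f)=\sum_{j=1}^kh_{f(j),j}.
\]
Note that $[p/k-\e,\,p/k]\subseteq[x_p,x_{p+1}]$, so $h'_{i,p}\ge h_{i,p}$. By uniformity, $h(F):=\sum_{f\in F}h(f)=\frac bk\sum_{i,j}h_{i,j}$.

By Lemma~\ref{lem:typ}\ref{t:deg}, a $(j-1)$-edge that follows $f$ is extended by at least $K$ vertices of $U\cap V_{f(j)}$ of weight at most $h_{f(j),j}$. So we can greedily build an edge in $U$ that follows $f$, has weight at most $h(f)$, and avoids the rest of a partial bundle. This gives a bundle of weight at most $h(F)$. In the same way, any $k$-edge $e\subseteq U$ that follows $f$ lies in a bundle of weight at most $h(F)-h(f)+w(e)$.

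Suppose that the lemma fails. Then $\Delta:=h(F)-\tau>0$, and
\begin{equation}\label{eq:nolight}
w(e)>h(f)-\Delta\quad\text{for every $f\in F$ and every $k$-edge $e\subseteq U$ that follows $f$.}
\end{equation}
Let $R=\max_i(h_{i,k}-h_{i,1})$. Since $w_i$ is nonnegative and nondecreasing,
\begin{align*}
\frac{w(U\cap V_i)}m=\int_0^1w_i(x)\,dx
&\ge\sum_{j=1}^k(x_{j+1}-x_j)h_{i,j}+\e\sum_{p=1}^{k-1}(h'_{i,p}-h_{i,p})\\
&\ge\frac1k\sum_{j=1}^kh_{i,j}-3\gamma R-\frac Km+\e\sum_{p=1}^{k-1}(h'_{i,p}-h_{i,p}).
\end{align*}
Multiplying by $b$ and summing over $i$ gives $\Delta+\e\sum_{i,p}(h'_{i,p}-h_{i,p})\le3\gamma KR$. Hence $R>0$, and with $\theta:=3\gamma KR/\e$ we have
\begin{equation}\label{eq:theta}
\Delta\le\theta\qquad\text{and}\qquad h'_{i,p}\le h_{i,p}+\theta\quad\text{for all $i$ and $p$.}
\end{equation}

We now show that all the gaps $g_{i,p}=h_{i,p+1}-h_{i,p}$ are $O(\theta)$. Let $g_p=\max_ig_{i,p}$ and $\sigma_p=g_1+\dots+g_p$, with $\sigma_0=0$, and fix $p\in[k-1]$.

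First we compare different parts. For an edge $ii'$ of $G_F$, take $f\in F$ with $f(p)=i$ and $f(p+1)=i'$, and let $f'\in F$ be obtained by exchanging these two values. A greedy edge for $f'$ also follows $f$. So~\eqref{eq:nolight} gives $g_{i',p}-g_{i,p}=h(f)-h(f')<\Delta\le\theta$. As $G_F$ is connected, $g_{i,p}\ge g_p-(r-1)\theta$ for every $i$.

Next apply Lemma~\ref{lem:typ}\ref{t:space} to the first $\lceil(p/k-\e)m\rceil$ vertices of each $U\cap V_i$. We get an edge $\{v_1,\dots,v_{p+1}\}$ and some $f\in F$ with $v_j\in V_{f(j)}$ and $w(v_j)\le h'_{f(j),p}\le h_{f(j),p}+\theta$ for all $j\le p+1$. Consequently
\[
w(v_j)\le h_{f(j),j}+\sigma_{p-1}+\theta\quad(j\le p),
\qquad
w(v_{p+1})\le h_{f(p+1),p+1}-g_p+r\theta .
\]
Extend this edge greedily to a $k$-edge $e$ that follows $f$. Then $w(e)\le h(f)+k\sigma_{p-1}-g_p+(k+r-1)\theta$. By~\eqref{eq:nolight} and~\eqref{eq:theta}, $g_p\le k\sigma_{p-1}+(k+r)\theta$, that is, $\sigma_p\le(k+1)\sigma_{p-1}+(k+r)\theta$.

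As this holds for every $p$, we obtain
\[
R\le\sigma_{k-1}\le(k+1)^k(k+r)\cdot\frac{3\gamma K}{\e}\,R<R,
\]
a contradiction.
\end{proof}

\subsection{The greedy procedure}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $\lambda=(2kr+1)(\log n)/\gamma$. For a set $U$ of positive width define
\[
\Phi(U)=\sum_X\exp\bigl(\lambda(\rho_V(X)-\rho_U(X))\bigr),
\]
where $X$ ranges over the test sets. If $\Phi(U)\le n^{2kr+1}=e^{\lambda\gamma}$, then $U$ is typical. Initially $\rho_{U_0}(X)\ge\rho_V(X)-n^{-1/2}$ for every $X$, so $\Phi(U_0)\le2n^{2kr}$.

Suppose that the current set $U$ is typical and has width $m\ge m_*+b$. Let $\pi_X$ be the term of $X$ in $\Phi(U)$, divided by $\Phi(U)$. Apply Lemma~\ref{lem:light} with $w(v)=\sum_{X\ni v}\pi_X$, and let $B$ be the vertex set of the resulting bundle. The set $U'=U\setminus B$ has width $m'=m-b$. The numbers $y_X=|B\cap X|-b\rho_U(X)$ satisfy
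\[
|y_X|\le b,\qquad
\rho_U(X)-\rho_{U'}(X)=\frac{y_X}{m'},\qquad
\sum_X\pi_Xy_X=w(B)-\frac bm\,w(U)\le\frac{K^2}{m'}.
\]
Since $\lambda b\le m'$, and $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
\frac{\Phi(U')}{\Phi(U)}=\sum_X\pi_Xe^{\lambda y_X/m'}
\le1+\frac{\lambda K^2+\lambda^2b^2}{(m')^2}
\le\exp\Bigl(\frac{2\lambda^2K^2}{(m')^2}\Bigr).
\]
Replace $U$ by $U'$ and repeat. The successive values of $m'$ are distinct integers, each at least $m_*$, so the sum of their inverse squares is at most $2/m_*$. As $m_*\ge\log^2n$, at every stage
\begin{equation}\label{eq:phi}
\Phi(U)\le2n^{2kr}\exp(4\lambda^2K^2/m_*)=O(n^{2kr})\le n^{2kr+1}.
\end{equation}
Thus $U$ stays typical, and the procedure continues until its width lies in $[m_*,m_*+b)$. The last assertion of the lemma follows from Lemma~\ref{lem:typ}\ref{t:deg}.
\end{proof}

\section{Concluding Remarks}

Section~\ref{sec:greedy} uses neither~\ref{h:lat} nor~\ref{h:div}, and it does not need $J$ to be closed under taking subsets, provided that $\emptyset\in J$. Moreover, the bound $\Phi(U)\le n^{2kr+1}$ in~\eqref{eq:phi} holds as soon as $m_*\ge8\lambda^2K^2/\log n$. So we also recover the almost perfect matching lemma for $k$-systems (\cite[Lemma 7.6]{KM}, \cite[Lemma 3.2]{Han}), with $O(\log n)$ uncovered vertices in place of $o(n)$. The proof also shows that in Theorem~\ref{thm:tech} one may take $\gamma=c\beta$, with $c$ depending only on $D_F$, $r$ and $k$.

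A probabilistic picture explains why no nibble is needed. Let $r=1$, and suppose that at each step we delete a random edge, drawn from a perfect fractional matching of the \emph{current} set $U$. Every vertex of $U$ is then equally likely to be deleted, so each $\rho_U(X)$ is a martingale with increments $O(1/|U|)$. This holds however concentrated the fractional matching is, so no control of pair degrees is required. The potential $\Phi$ derandomizes this process, and Lemma~\ref{lem:light} takes the place of the fractional matching. A related random greedy process, guided by one fixed fractional matching and run until $n^{1-c}$ vertices remain, was used by Kwan, Safavi and Wang~\cite{KSW} to count perfect matchings.

\end{document}
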